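\documentclass{amsart}
\usepackage{enumerate,amssymb,mathtools}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\maG}{\mathcal G}
\newcommand{\maH}{\mathcal H}
\newcommand{\maK}{\mathcal K}
\newcommand{\maS}{\mathcal S}
\newcommand{\maV}{\mathcal V}
\newcommand{\maB}{\mathcal B}
\newcommand{\maN}{\mathcal N}
\newcommand{\pa}{\partial}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\Diff}{\operatorname{Diff}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Fredholm conditions on Lie manifolds]{Fredholm conditions on Lie manifolds: amenability and counterexamples}
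\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Hausdorff Lie groupoid that is not amenable, but whose full and reduced $C^*$-algebras coincide. This settles the weak containment problem for Lie groupoids. The groupoid describes the end of a complete four-manifold, on which we obtain Fredholm conditions of a new kind: an elliptic operator is Fredholm if, and only if, its boundary operators are invertible after twisting by every unitary representation of a free group. The usual limit operators do not suffice, even for the Laplacian. We also show that no Fredholm criterion in terms of boundary data can hold on all Lie manifolds, and that a Lie groupoid need not have Exel's property, which answers a question left open by Carvalho, Nistor, and Qiao. In the positive direction, we prove the limit operator criterion for all boundary fibration groupoids of finite type, with no assumption on the isotropy. For a smooth fibered boundary of any type, the groupoid is Fredholm exactly when its isotropy groups are amenable.
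\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies how far the description of Fredholm operators by limit operators extends in the class of Lie manifolds, and what part amenability plays in it. All our groupoids are Hausdorff and second countable.

\subsection{Background and main result}
Let $M$ be a compact manifold with corners, with interior $M_0$, and let $\maG\tto M$ be a Lie groupoid whose restriction to $M_0$ is the pair groupoid. We shall say that $\maG$ \emph{models the ends of $M_0$}. Its Lie algebroid provides a Lie algebra $\maV$ of vector fields on $M$, a class of complete ``compatible'' metrics on $M_0$, and an algebra $\Diff(\maV)$ of differential operators. The pair $(M,\maV)$ is a \emph{Lie manifold} \cite{ALN}, a notion that grew out of Melrose's program \cite{Me}.

An operator $P\in\Diff^m(\maV)$ induces \emph{limit operators} $P_z$ on the fibers $\maG_z=d^{-1}(z)$, $z\in\pa M$. Carvalho, Nistor, and Qiao \cite{CNQ} introduced the class of \emph{Fredholm groupoids}, for which
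\begin{multline}\label{eq.crit}
 P:H^m(M_0)\to L^2(M_0)\text{ is Fredholm}\ \Leftrightarrow\ P\text{ is elliptic and}\\
 P_z\text{ is invertible for all }z\in\pa M .
\end{multline}
They showed that this class contains their stratified submersion groupoids, provided that the isotropy groups are amenable. See also \cite{Co,DLR,LN}. Their proof uses amenability through one of its consequences, the equality of the full and reduced $C^*$-algebras. This equality is called \emph{metric amenability}, or the \emph{weak containment property}.

For groups, metric amenability is equivalent to amenability. Whether this remains true for a given class of groupoids is known as the \emph{weak containment problem}; see \cite{AD,ADR}. The answer is positive for \'etale groupoids that are strongly amenable at infinity \cite{Kr}, and there are recent positive results for Roe algebras \cite{DT,FLZ}. It is negative for general locally compact groupoids, by examples of Willett \cite{Wi} and of Alekseev and Finn-Sell \cite{AFS}. Those examples are totally disconnected. To our knowledge, the problem was open for Lie groupoids. Our main result solves it, with a groupoid that comes from a Lie manifold.

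Throughout the paper, $\FF$ is the free group on two generators, $\TT=\RR/\ZZ$, $Y$ is a closed Riemannian surface of genus two, and $\hat Y\to Y$ is a connected Galois covering with group $\FF$. A unitary representation $\rho$ of $\FF$ defines a flat Hilbert bundle on $Y$. We write $Q^\rho$ for a differential operator $Q$ on $Y$ twisted by this bundle.

\begin{theorem}\label{thm.main}
There are a compact four-manifold $M$ with $\pa M=Y\times\TT$ and a $d$-connected Lie groupoid $\maG$ modeling the ends of $M_0$ with the following properties.
\begin{enumerate}[(i)]
\item $C^*(\maG)=C^*_r(\maG)$. The isotropy groups at the boundary are $\FF\times\RR^2$, so $\maG$ is not amenable.
\item An operator $P\in\Diff^m(\maV)$ is Fredholm from $H^m(M_0)$ to $L^2(M_0)$ if, and only if, it is elliptic and $P_{\theta,\zeta}^{\rho}:H^m\to L^2$ is invertible for all $(\theta,\zeta)\in\TT\times\RR^2$ and \emph{all unitary representations} $\rho$ of $\FF$.
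\item There is a compatible metric whose Laplacian has essential spectrum $[0,\infty)$, although all its limit operators are invertible.
\end{enumerate}
\end{theorem}

Here $P_{\theta,\zeta}$ is the operator on $Y\times\{\theta\}$ obtained by restricting $P$ to the boundary and replacing the two generators of $\maV$ that vanish there with $i\zeta_1$ and $i\zeta_2$. The limit operators in \eqref{eq.crit} correspond to the regular representation of $\FF$ alone.

\subsection{Boundary data and Exel's question}
One could hope to repair \eqref{eq.crit} by allowing more general boundary operators, as in Theorem \ref{thm.main}(ii). The first part of the next theorem shows that no such rule can work for all Lie manifolds. The second part concerns \emph{Exel's property} \cite{Ex,NP}, which states that the regular representations detect invertibility in $C_r^*(\maG)$. Whether all Lie groupoids have this property was left open in \cite[Section 3.2]{CNQ}.

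\begin{theorem}\label{thm.negative}
\begin{enumerate}[(i)]
\item There is a compact seven-manifold with boundary $M$ carrying two $d$-connected Lie groupoids that model the ends of $M_0$ and agree over $\pa M$, together with associated elliptic operators $P'$ and $P''$ on a line bundle, such that the following holds. The two operators have the same limit operators, and their coefficients have the same Taylor series along $\pa M$, but $P'$ is invertible and $P''$ is not Fredholm.
\item There is a $d$-connected Lie groupoid with compact space of units that does not have Exel's property.
\end{enumerate}
\end{theorem}

\subsection{Boundary fibration groupoids}
In most applications, the orbits in each face of $M$ are the fibers of a fibration. We then call $\maG$ a \emph{boundary fibration groupoid}. We say that it has \emph{finite type} if the vector fields in $\maV$ degenerate only to finite order; see Definition \ref{def.bf}. The $b$-groupoid and the scattering, asymptotically hyperbolic, and edge groupoids have finite type. The groupoid of Theorem \ref{thm.main} is a boundary fibration groupoid of infinite type. The following theorem shows that it could not have finite type, and it gives a converse to the main theorem of \cite{CNQ} for smooth boundaries.

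\begin{theorem}\label{thm.positive}
Let $\maG\tto M$ be a boundary fibration groupoid.
\begin{enumerate}[(i)]
\item If $\maG$ has finite type, then its isotropy groups are solvable and $\maG$ is Fredholm. In particular, \eqref{eq.crit} holds.
\item If $\pa M$ is smooth, then $\maG$ is Fredholm if, and only if, all its isotropy groups are amenable.
\end{enumerate}
\end{theorem}

\subsection{Methods and related work}
\v Spakula and Willett \cite{SpW} showed that the limit operator criterion fails, for some band-dominated operator, on every discrete space of bounded geometry without property A. Their operators need not have any regularity at infinity.

From Willett \cite{Wi} we take the idea of forcing metric amenability by making the regular representations approximate all the representations of a non-amenable isotropy group. He does this by letting finite quotients of $\FF$ converge to $\FF$, as in \cite{HLS}, and by using a theorem of Lubotzky and Shalom \cite{LS}. In a smooth setting, the approximating models must come from diffeomorphisms with controlled derivatives. Our main observation is that every finite dimensional unitary representation of $\FF$ can be approximated by ``triangular'' actions on $\ZZ^n$ (Proposition \ref{prop.triangular}). Finite pieces of such actions are realized by diffeomorphisms arbitrarily close to the identity. The nested bump functions used for this are familiar from the construction of solvable groups of diffeomorphisms \cite{Na}.

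Our manifolds are variants of Roe's warped cones \cite{Roe} and of Rochon's foliated boundaries \cite{Ro}. Spectral gaps were used on warped cones by Dru\c tu and Nowak \cite{DN}. Theorem \ref{thm.negative}(ii) uses a deformation to the normal cone in the spirit of \cite{HS,HLS}. We claim no novelty for that groupoid, and the argument is a smooth version of Voiculescu's example in \cite{NP}.

\subsection{Contents of the paper}
Section \ref{sec.groupoids} fixes the notation and describes three constructions of Lie groupoids. Section \ref{sec.triangular} is devoted to triangular actions and does not use groupoids. In Section \ref{sec.wc} we build a metrically amenable, non-amenable Lie groupoid over the disc. Section \ref{sec.fredholm} contains the proofs of Theorems \ref{thm.main} and \ref{thm.positive}. The examples of Theorem \ref{thm.negative} are in Section \ref{sec.ex}, which depends only on Section \ref{sec.groupoids}.

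\section{Lie groupoids and their $C^*$-algebras}\label{sec.groupoids}

\subsection{Notation and standard facts}
We follow the conventions of \cite{CNQ}. Thus $d$ and $r$ are the domain and range maps, they are tame submersions, and Haar systems $(\lambda_z)$ come from densities on the Lie algebroid. The regular representation on $L^2(\maG_z)$ is denoted $\pi_z$. A family of representations of a $C^*$-algebra is \emph{exhaustive} if each primitive ideal contains the kernel of one of its members. A groupoid has \emph{Exel's property} if its regular representations are exhaustive for $C^*_r(\maG)$, and \emph{Exel's strong property} if they are exhaustive for $C^*(\maG)$.

If $\maG$ models the ends of $M_0$, the $\pi_z$ with $z\in M_0$ are all equivalent to the \emph{vector representation} $\Pi$ on $L^2(M_0)$. This representation is faithful on $C^*_r(\maG)$ and identifies $C^*(\maG_{M_0})$ with the compact operators $\maK$. The groupoid is \emph{Fredholm} if, for $a\in C^*_r(\maG)$, the operator $1+\Pi(a)$ is Fredholm exactly when all $1+\pi_z(a)$, $z\in\pa M$, are invertible. This implies \eqref{eq.crit} \cite[Theorem 4.12]{CNQ}. We shall use the following facts.
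\begin{enumerate}[(F1)]
\item If $L$ is a closed invariant set of units, with complement $U$, then the sequence $0\to C^*(\maG_U)\to C^*(\maG)\to C^*(\maG_L)\to0$ is exact.
\item An equivalence of groupoids induces compatible Morita equivalences of the full and of the reduced algebras, which match the kernels of the regular representations \cite{MRW,SW}. Hence it preserves metric amenability and Exel's property.
\item If $\maG_{\pa M}$ has Exel's strong property, then $\maG$ is Fredholm. If $\maG$ is Fredholm, then the $\pi_z$, $z\in\pa M$, are exhaustive for $C^*_r(\maG)/\maK$ \cite[Corollary 4.9 and Theorem 4.5]{CNQ}.
\item If a unitary representation $\rho$ of $\FF$ has no almost invariant vectors, then $\Delta_Y^\rho$ is bounded below by a positive constant \cite{Su}. In particular, so is the Laplacian of $\hat Y$.
\end{enumerate}

\subsection{Rescaled scattering groupoids}
Let $Z$ be a compact connected manifold with boundary, $Z_0$ its interior, and $x\in[0,1)$ the normal coordinate on a collar. A smooth function is \emph{flat} if it vanishes to infinite order at $x=0$.

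\begin{definition}
A \emph{scale} is a function $h(x)=e^{-c(x)/x}$, where $c\ge1$ is smooth on $(0,1)$, and $c$ and each of its derivatives grow at most like a power of $1/x$ as $x\to0$.
\end{definition}

A scale is flat. We extend it from a smaller collar to a smooth function on $Z$ that is positive on $Z_0$. If $x'$ is a smooth function of $x$ and of other variables, then
\begin{equation}\label{eq.flat}
 x'-x\text{ is flat}\quad\Longrightarrow\quad h(x')/h(x)-1\text{ is smooth and flat}.
\end{equation}
Indeed, $\log h(x')-\log h(x)$ is the product of $x'-x$ with $\int_0^1(\log h)'(x+\tau(x'-x))\,d\tau$, and each derivative of this integral grows at most like a power of $1/x$.

\begin{lemma}\label{lem.scale}
Let $h$ be a scale. Then $\maS_h:=(Z_0\times Z_0)\sqcup TZ|_{\pa Z}$ is a Lie groupoid over $Z$, with vector fields $h\,\Gamma(TZ)$. In collar coordinates $z=(x,y)$, its charts near the boundary are
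\[
 (z,v)\mapsto (z+h(x)v,\,z)\ \text{ if }x>0,\qquad (z,v)\mapsto v\in T_zZ\ \text{ if }x=0 .
\]
If $\varphi$ is a diffeomorphism of $Z$ and $x\circ\varphi-x$ is flat, then $\varphi\times\varphi$ extends to an automorphism of $\maS_h$, given by $D\varphi$ over $\pa Z$.
\end{lemma}

\begin{proof}
The charts are defined on a neighborhood of $\{x=0\}$. In them, $\varphi\times\varphi$ reads
\[
 (z,v)\mapsto\Big(\varphi(z),\ \frac{h(z)}{h(\varphi(z))}\int_0^1D\varphi(z+\tau h(z)v)\,v\,d\tau\Big),
\]
which is smooth by \eqref{eq.flat}. The same formula, applied to changes of the coordinates $y$, shows that the charts are compatible. Put $z'=z+h(z)v$ and $\kappa=h(z')/h(z)$, a smooth function by \eqref{eq.flat}. Then $(z',v')(z,v)=(z,v+\kappa v')$ and $(z,v)^{-1}=(z',-v/\kappa)$ are smooth, and $d(z,v)=z$ is a tame submersion. Two arrows that are not separated by $(r,d)$ lie in a common chart, so $\maS_h$ is Hausdorff.
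\end{proof}

\subsection{Adjoining a group at infinity}

\begin{lemma}\label{lem.adjoin}
Let $\maS\tto Z$ be a Lie groupoid, $U\subset Z$ a dense open invariant set, and $\gamma\mapsto\beta_\gamma$ a morphism from $\FF$ to the group of bisections of $\maS_U$. Assume that
\begin{enumerate}[(a)]
\item conjugation by $\beta_\gamma$ extends to an automorphism of $\maS$, and
\item $\beta_\gamma$ is a closed subset of $\maS$ for $\gamma\ne1$.
\end{enumerate}
Then $\maH:=\maS_U\sqcup(\FF\ltimes\maS_{Z\smallsetminus U})$ is a Lie groupoid containing $\maS$ as an open subgroupoid. The $\beta_\gamma$ extend to bisections of $\maH$, and the open sets $\beta_\gamma\maS$ cover $\maH$.
\end{lemma}

\begin{proof}
By density, the automorphisms in (a) form an action, so we have a Lie groupoid $\FF\ltimes\maS$. Over $U$, the map $(\gamma,g)\mapsto\beta_\gamma g$ is a morphism onto $\maS_U$. Together with the identity over $Z\smallsetminus U$, it gives a surjective morphism $\FF\ltimes\maS\to\maH$. This presents $\maH$ as the union of the copies $\{\gamma\}\times\maS$, glued by diffeomorphisms of open subsets. The quotient map is a local diffeomorphism. Hence the structural maps of $\maH$ are smooth and $d$ is a tame submersion.

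To see that $\maH$ is Hausdorff, we check that the gluing maps have closed graphs. Let $\gamma\neq1$ and $g_n\in\maS_U$, with $g_n\to g$ and $\beta_\gamma g_n\to g'$ in $\maS$. The arrows $(\beta_\gamma g_n)g_n^{-1}\in\beta_\gamma$ converge to $g'g^{-1}$, which lies in $\beta_\gamma$ by (b). Thus $g\in\maS_U$ and $g'=\beta_\gamma g$.
\end{proof}

\begin{example}\label{ex.action}
Let $h$ be a scale on $Z$. Suppose that $\FF$ acts smoothly on $Z$, that all $x\circ\gamma-x$ are flat, and that
\begin{equation}\label{eq.free}
 \operatorname{dist}(\gamma z,z)/h(z)\to\infty\quad\text{as }z\to\pa Z,\quad\text{for all }\gamma\ne1,
\end{equation}
where the distance comes from a smooth metric on $Z$. The graphs $\beta_\gamma=\{(\gamma z,z)\mid z\in Z_0\}$ satisfy (a) by Lemma \ref{lem.scale}, and (b) by \eqref{eq.free}. We obtain a Lie groupoid
\[
 \maH=(Z_0\times Z_0)\sqcup(\FF\ltimes TZ|_{\pa Z}).
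\]
\end{example}

\subsection{Suspension}\label{ssec.susp}
Let $\maH$ be as in Lemma \ref{lem.adjoin}. The group $\FF\times\FF$ acts freely and properly on $\hat Y\times\maH\times\hat Y$ by
\[
 (\gamma,\gamma')\cdot(y,g,y')=(\gamma y,\ \beta_\gamma g\beta_{\gamma'}^{-1},\ \gamma'y').
\]
The quotient is a Lie groupoid $\maG$ over $M=(\hat Y\times Z)/\FF$, which we call the \emph{suspension} of $\maH$. Its pull-back by the covering $\hat Y\times Z\to M$ is the product of $\maH$ with the pair groupoid of $\hat Y$. Hence $\maG$ is equivalent to $\maH$. Its $d$-fibers are the manifolds $(\hat Y\times\maH_z)/\FF$.

In the case of Example \ref{ex.action}, these fibers are $M_0$ and $\hat Y\times T_zZ$, $z\in\pa Z$. So $\maG$ is $d$-connected and models the ends of $M_0$. Locally, $\maV$ is generated by $h\,\Gamma(TZ)$ and by the vector fields on $\hat Y$.

\section{Representations of the free group and triangular actions}\label{sec.triangular}

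From now on, the letter $s$ denotes one of the two free generators of $\FF$.

\begin{definition}
An action of $\FF$ on $\ZZ^n$ is \emph{triangular} if there are functions $b_{s,j}:\ZZ^{j-1}\to\{0,1\}$ such that
\[
 (su)_j=u_j+b_{s,j}(u_1,\dots,u_{j-1}),\qquad j=1,\dots,n .
\]
\end{definition}

Such maps are bijections. Since $\FF$ is free, every choice of the $b_{s,j}$ defines an action.

\subsection{Approximating a representation}

\begin{proposition}\label{prop.triangular}
Let $\rho:\FF\to U(m)$ be a representation and let $\epsilon>0$. There are a triangular action on some $\ZZ^n$, a box $X=\{1,\dots,L\}^n$, and a map $\phi:X\to U(m)$ with the following property. For each $s$, all but at most $\epsilon|X|$ points $u\in X$ satisfy
\begin{equation}\label{eq.good}
 su\in X\quad\text{and}\quad\|\phi(su)-\rho(s)\phi(u)\|\le\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
Cover $U(m)$ by $N$ balls of radius $\epsilon$, and fix $L$. Given an action and a map $\phi$, call a pair $(s,u)$, $u\in X$, \emph{exiting} if $su\notin X$. Otherwise, define its defect to be
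\[
 D(s,u)=\phi(su)^{-1}\rho(s)\phi(u),
\]
and call the pair \emph{bad} if $\|D(s,u)-1\|>\epsilon$. We show by induction on $n$ that the proportion of bad pairs can be made at most $(1-1/N)^n$, and that of exiting pairs at most $n/L$. The proposition then follows by taking first $n$ and then $L$ large.

For $n=0$, the box is a point and there is nothing to prove. Assume the data given for $n$. There is $g\in U(m)$ such that at least a proportion $1/N$ of the bad pairs satisfy $\|D(s,u)-g\|\le\epsilon$. Put $b_{s,n+1}(u)=1$ for these pairs and $b_{s,n+1}(u)=0$ in all other cases. This extends the action to $\ZZ^{n+1}$. Define
\[
 \phi'(u,i)=\phi(u)g^i,\qquad u\in X,\ 1\le i\le L .
\]
A pair $(s,(u,i))$ is exiting only if $(s,u)$ is exiting or $i=L$. If it is not exiting, its defect is $g^{-i-b}D(s,u)g^i$, where $b=b_{s,n+1}(u)$. The distance from this unitary to $1$ equals $\|D(s,u)-g^b\|$. So the new bad pairs all lie over old bad pairs with $b=0$. This completes the induction.
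\end{proof}

\subsection{Realization by small diffeomorphisms}
We fix $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi=1$ on $[-\frac14,\frac14]$.

\begin{lemma}\label{lem.realize}
Fix a triangular action on $\ZZ^n$, a box $X=\{1,\dots,L\}^n$, and an integer $k\ge1$. For $0<t\le1/(4nL)$, put $\delta_j=t^{(k+1)^j}$, $j\ge0$, and $\vartheta(u)=\sum_{j\ge1}\delta_ju_j$. Then the points $\vartheta(u)$, $u\in X$, lie in $[0,t]$ and are at mutual distances at least $\delta_n/2$. Moreover, there are $f_s\in C_c^\infty((-t,t))$ such that
\[
 \vartheta(u)+f_s(\vartheta(u))=\vartheta(su)\ \text{ for }u\in X,\qquad \|f_s\|_{C^k}=O(t)\ \text{ as }t\to0 .
\]
\end{lemma}

\begin{proof}
We use the same formula for $\vartheta$ on shorter tuples, and we set
\[
 f_s(\theta)=\sum_{j=1}^n\delta_j\sum_{u'\in\{1,\dots,L\}^{j-1}}b_{s,j}(u')\,\chi\Big(\frac{\theta-\vartheta(u')}{\delta_{j-1}}\Big).
\]
We have $nL\delta_j\le\delta_{j-1}/4$. Hence $|\vartheta(u)-\vartheta(u_1,\dots,u_{j-1})|\le\delta_{j-1}/4$ for $u\in X$. For the same reason, two tuples that first differ in the $i$th place have images at distance at least $3\delta_i/4$. This proves the first assertion. It also shows that the inner sum takes the value $b_{s,j}(u_1,\dots,u_{j-1})$ at $\theta=\vartheta(u)$, which gives the identity. Finally, the $j$th term has $C^k$-norm $O(\delta_j/\delta_{j-1}^k)=O(\delta_{j-1})=O(t)$.
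\end{proof}

\section{Metric amenability without amenability}\label{sec.wc}

In this section, $Z$ is the closed disc, with collar coordinates $z=(x,\theta)\in[0,1)\times\TT$.

\begin{theorem}\label{thm.disc}
There are a scale $h$ and a smooth action of $\FF$ on $Z$, equal to the identity to infinite order along $\pa Z$ and satisfying \eqref{eq.free}, such that the Lie groupoid
\[
 \maH=(Z_0\times Z_0)\sqcup(\TT\times\FF\times\RR^2)
\]
of Example \ref{ex.action} is metrically amenable.
\end{theorem}

The two coordinates play different roles. The action on $\theta$ reproduces the triangular actions of the previous section. The action on $x$ ensures \eqref{eq.free}, and hence that $\maH$ is Hausdorff. We shall choose $h$ so that, at resolution $h$, the action on $x$ looks like an action of a nilpotent group. It will then not disturb the approximation.

\subsection{The action in the normal direction}
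The group of germs of real analytic diffeomorphisms of $(\RR,0)$ contains non-abelian free groups; it even contains the fundamental group of $Y$ \cite{CCGS}. By passing to commutators, we realize $\FF$ as a group of germs tangent to the identity. Each $\gamma\ne1$ then has the form
\[
 t\mapsto t+a_\gamma t^{\nu(\gamma)+1}+\dots,\qquad a_\gamma\ne0,\ \nu(\gamma)\ge1 .
\]
Put $\nu(1)=\infty$. For an integer $c\ge1$, the subgroup $\FF_c=\{\nu\ge c\}$ is the kernel of the map to $c$-jets. Hence $\FF/\FF_c$ is nilpotent, and in particular amenable.

We transport these germs to the variable $x$ by $t=e^{-1/x}$. Then $1/x-1/\gamma(x)$ is an analytic function of $t$ with leading term $a_\gamma t^{\nu(\gamma)}$. Therefore $\gamma(x)-x$ is flat, and
\begin{equation}\label{eq.displacement}
 \gamma(x)-x\ \sim\ a_\gamma\,x^2\,t^{\nu(\gamma)}\qquad\text{as }x\to0,\quad\gamma\ne1 .
\end{equation}
We extend the two generators to diffeomorphisms of $[0,1)$ that are the identity for $x\ge1/2$. This gives an action of $\FF$ on $[0,1)$ with these germs.

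\subsection{Construction of the groupoid}
By Choi's theorem \cite{Ch}, $C^*(\FF)$ has a countable faithful family of finite dimensional representations. Let $(\rho_k,\theta_k)_{k\ge1}$ be a sequence in which each pair, consisting of a member of this family and a point of $\mathbb Q/\ZZ$, occurs infinitely often. We set $c_0=x_0=1$ and carry out the first two steps below for $k=1,2,\dots$ in turn.
\smallskip

\emph{Step 1.} Apply Proposition \ref{prop.triangular} to $\rho_k$ with $\epsilon=1/k$. We obtain a triangular action on $\ZZ^{n_k}$, a box $X_k$, and a map $\phi_k$. Choose an integer $c_k>\max\{c_{k-1},(k+1)^{n_k}\}$.

Next, lift a F\o lner set of $\FF/\FF_{c_k}$ to a finite set $E_k\subset\FF$ of representatives of distinct cosets. We choose it so that, for each $s$, all but at most $|E_k|/k$ elements $q\in E_k$ satisfy $sq\in(s*q)\FF_{c_k}$ for some $s*q\in E_k$. The partially defined map $q\mapsto s*q$ is injective.
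\smallskip

\emph{Step 2.} For a small number $x_k>0$, put $t_k=e^{-1/x_k}$ and $h_k=t_k^{c_k}$. Let $\vartheta$ and $f_s$ be given by Lemma \ref{lem.realize} with $t=t_k$. Define
\begin{gather*}
 z_p=\big(q(x_k),\ \theta_k+\vartheta(u)\big),\qquad p=(q,u)\in E_k\times X_k,\\
 f_{s,k}(x,\theta)=\chi\big((x-x_k)/x_k\big)\,f_s(\theta-\theta_k).
\end{gather*}
We choose $x_k<\min\{x_{k-1}/10,\,1/c_k\}$ so small that
\begin{enumerate}[(a)]
\item $kh_k$ and all $|q(x_k)-x_k|$, $q\in E_k$, are at most $x_k^2/(4kc_k)$;
\item the points $z_p$ are at mutual distances at least $kh_k$;
\item $|sq(x_k)-(s*q)(x_k)|\le h_k/k$ whenever $s*q$ is defined;
\item $\|f_{s,k}\|_{C^k}\le2^{-k}$.
\end{enumerate}
This is possible because the data of Step 1 are finite and do not depend on $x_k$. Indeed, as $x_k\to0$, (a) follows from flatness and (d) from $\|f_{s,k}\|_{C^k}=O(t_kx_k^{-k})$. By \eqref{eq.displacement},
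\[
 |q\gamma(x_k)-q(x_k)|/h_k\ \sim\ |a_\gamma|\,x_k^2\,t_k^{\nu(\gamma)-c_k},\qquad\gamma\neq1 .
\]
This tends to $0$ if $\gamma\in\FF_{c_k}$, which gives (c). It tends to $\infty$ otherwise, which gives (b) for points with different $q$. For points with different $u$, (b) follows from Lemma \ref{lem.realize}, since $c_k>(k+1)^{n_k}$.
\smallskip

\emph{Step 3.} Fix a smooth function $\psi:\RR\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Put
\[
 c(x)=1+\sum_{k\ge1}(c_k-c_{k-1})\,\psi(x/x_k),\qquad h(x)=e^{-c(x)/x}.
\]
Then $c=c_k$ on $[x_k/2,2x_k]$, and $c(x)\to\infty$ as $x\to0$. Since $c_k\le1/x_k$, the $j$th derivative of $c$ is $O(x^{-j-1})$ for all $j\ge0$. So $h$ is a scale, and $h(x_k)=h_k$. By (a),
\begin{equation}\label{eq.hk}
 |\log(h(x)/h_k)|\le1/k\qquad\text{if }|x-q(x_k)|\le kh_k,\ q\in E_k .
\end{equation}

\emph{Step 4.} Let the generators act on the collar by
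\[
 s(x,\theta)=\Big(s(x),\ \theta+\sum_{k\ge1}f_{s,k}(x,\theta)\Big).
\]
By (d), the series converges in $C^\infty$. Its sum is flat, because each term vanishes near $x=0$. The terms have disjoint supports, so the $\theta$-derivative of the sum is at most $1/2$ in absolute value. Hence $s$ is a diffeomorphism, which we extend by the identity to $Z$.

We obtain an action of $\FF$ that is the identity to infinite order along $\pa Z$. It satisfies \eqref{eq.free}, by \eqref{eq.displacement} and because $c(x)\to\infty$. Example \ref{ex.action} now provides $\maH$.

For $p=(q,u)$, write $sp=(s*q,su)$ if $s*q$ is defined and $su\in X_k$. By (a), (c), and Lemma \ref{lem.realize}, we then have
\begin{equation}\label{eq.orbit}
 |s(z_p)-z_{sp}|\le h_k/k .
\end{equation}

\subsection{Proof of Theorem \ref{thm.disc}}
We use the Haar system that corresponds to a smooth measure $\mu$ on $Z_0$ equal to $h^{-2}dx\,d\theta$ near the boundary. Thus $\Pi(a)$ is the operator on $L^2(Z_0,\mu)$ with integral kernel $a|_{Z_0\times Z_0}$. Let $U_\gamma$ be the unitary operator on this space induced by $\gamma$. The Jacobian of $\gamma$ with respect to $\mu$ extends continuously to $Z$, with value $1$ on $\pa Z$, by \eqref{eq.flat}.

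Let $a\in C_c(\maH)$. A partition of unity subordinate to the sets $\beta_\gamma\maS_h$ gives a finite sum
\[
 \Pi(a)=\sum_\gamma U_\gamma\Pi(a_\gamma),\qquad a_\gamma\in C_c(\maS_h),
\]
with $a_\gamma(\theta,v)=a(\theta,\gamma,v)$ over the boundary. Fix a pair $(\rho,\theta_*)$ from our sequence, with $\rho:\FF\to U(m)$. Let $A$ be the operator on $L^2(\RR^2;\CC^m)$ given by
\[
 A\Psi=\sum_\gamma\rho(\gamma)\big(a_\gamma(\theta_*,\cdot)*\Psi\big).
\]
We claim that
\begin{equation}\label{eq.claim}
 \|A\|\le\|\Pi(a)\| .
\end{equation}

To prove this, let $k\to\infty$ through the indices with $(\rho_k,\theta_k)=(\rho,\theta_*)$. For $\Psi\in C_c(\RR^2;\CC^m)$ and $k$ large, define $W_k\Psi\in L^2(Z_0;\CC^m)$ by
\[
 W_k\Psi(z)=|E_k\times X_k|^{-1/2}\sum_{p=(q,u)}\phi_k(u)^{-1}\,\Psi\Big(\frac{z-z_p}{h_k}\Big).
\]
By (b), the terms have disjoint supports. Near $z_p$ we use the coordinate $w=(z-z_p)/h_k$. All the limits below are uniform in $p$ and for $w$ in a fixed compact set. By \eqref{eq.hk}, $\mu=(1+o(1))\,dw$. Hence
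\begin{equation}\label{eq.isom}
 \|W_k\Psi\|\to\|\Psi\| .
\end{equation}

Let $b\in C_c(\maS_h)$. For $z$ near $\pa Z$, the kernel $b(z',z)$ vanishes unless $|z'-z|\le Rh(z)$, where $R$ depends only on $b$. The points $z_p$ tend to $(0,\theta_*)$. By \eqref{eq.hk} and the definition of the charts of $\maS_h$, the kernel converges to $b(\theta_*,w'-w)$ in the coordinates $w$. Letting scalar operators act componentwise, we obtain
\begin{equation}\label{eq.int1}
 \|\Pi(b)W_k\Psi-W_k(b(\theta_*,\cdot)*\Psi)\|\to0 .
\end{equation}

Now fix $s$. Call $p=(q,u)$ \emph{good} if $s*q$ is defined and $u$ satisfies \eqref{eq.good} with $\epsilon=1/k$. The proportion of indices that are not good is at most $2/k$, and $p\mapsto sp$ is injective on the good ones. For good $p$, write the diffeomorphism $s$ in the coordinates $w$ centered at $z_p$ and at $z_{sp}$. It converges to the identity, by \eqref{eq.orbit} and because $Ds$ is the identity along $\pa Z$. In addition,
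\[
 \|\phi_k(u)^{-1}-\phi_k(su)^{-1}\rho(s)\|\le1/k .
\]
So $U_s$ maps the $p$th term of the sum defining $W_k\Psi$ to the $(sp)$th term of the sum defining $W_k(\rho(s)\Psi)$, up to an error of norm $o(1)$. These errors have disjoint supports. After normalization, the remaining terms on either side have total norm $O(k^{-1/2})$. This proves
\begin{equation}\label{eq.int2}
 \|U_\gamma W_k\Psi-W_k(\rho(\gamma)\Psi)\|\to0
\end{equation}
for $\gamma=s$ and all $\Psi$. The elements $\gamma$ for which \eqref{eq.int2} holds for all $\Psi$ form a subgroup, so it holds for all $\gamma\in\FF$. By \eqref{eq.int1} and \eqref{eq.int2}, $\|\Pi(a)W_k\Psi-W_kA\Psi\|\to0$. Together with \eqref{eq.isom}, this gives \eqref{eq.claim}.

The Fourier transform identifies the \emph{full} algebra $C^*(\maH_{\pa Z})$ with $C_0(\TT\times\RR^2;C^*(\FF))$. Therefore the supremum of $\|A\|$ over all our pairs $(\rho,\theta_*)$ is the norm of the restriction of $a$ in that algebra. We conclude that
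\[
 \|a|_{\pa Z}\|_{C^*(\maH_{\pa Z})}\le\|\Pi(a)\|,
\]
first for $a\in C_c(\maH)$ and then, by continuity, for $a\in C^*(\maH)$. By (F1), the kernel of $\Pi$ on $C^*(\maH)$ is contained in $C^*(Z_0\times Z_0)$, on which $\Pi$ is faithful. So $\Pi$ is faithful on $C^*(\maH)$. Since $\Pi$ is a regular representation, $C^*(\maH)=C^*_r(\maH)$. \qed

\begin{remark}
The groupoid $\maH$ is a stratified submersion groupoid in the sense of \cite{CNQ}. It has Exel's strong property, because $\Pi$ is faithful. It is not Fredholm, by Theorem \ref{thm.positive}(ii). Thus amenability cannot be dropped from \cite[Theorem 4.10]{CNQ}. Also, in (F3) and in the comment following \cite[Corollary 4.7]{CNQ}, metric amenability has to be required of the boundary groupoid, and not only of the whole groupoid.
\end{remark}

\section{Fredholm conditions}\label{sec.fredholm}

\subsection{Proof of Theorem \ref{thm.main}}
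Let $\maG\tto M$ be the suspension of the groupoid of Theorem \ref{thm.disc}. Since $\FF$ acts trivially on $TZ|_{\pa Z}$, we have $\pa M=Y\times\TT$ and
\[
 \maG_{\pa M}=\big((\hat Y\times\hat Y)/\FF\big)\times\TT\times\RR^2 ,
\]
where $\TT$ is a space of units and the group $\RR^2$ corresponds to $h\pa_x$ and $h\pa_\theta$. Part (i) follows from (F2) and from the fact that an amenable groupoid has amenable isotropy groups \cite{ADR}.

For (ii), we use the pseudodifferential calculus on $\maG$; see \cite{LN,Va} and \cite[Section 4.2]{CNQ}. The closure $\overline\Psi$ of the operators of order zero contains $C^*(\maG)$ as an essential ideal, and the quotient map is the principal symbol. Let $\Delta$ be the Laplacian of a compatible metric. Then $a=P(1+\Delta)^{-m/2}$ belongs to $\overline\Psi$, and $\sigma(a)=\sigma(P)(1+\sigma(\Delta))^{-m/2}$ for every non-degenerate representation $\sigma$ of $C^*(\maG)$.

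By (i), $\Pi$ is faithful on $C^*(\maG)$, and hence on $\overline\Psi$. So $P$ is Fredholm if, and only if, $a$ is invertible in $\overline\Psi/\maK$. By (F1), this algebra contains the full algebra $C^*(\maG_{\pa M})$ as an ideal, with the symbol algebra as quotient. An element of a unital $C^*$-algebra is invertible if it is invertible in all irreducible representations. Therefore $P$ is Fredholm if, and only if, it is elliptic and $\sigma(a)$ is invertible for all irreducible representations $\sigma$ of $C^*(\maG_{\pa M})$. In that case, $\sigma(a)$ is invertible for all non-degenerate ones as well.

Each triple $(\theta,\zeta,\rho)$ defines a representation $\sigma$ of $C^*(\maG_{\pa M})$ on the $L^2$-sections of the flat bundle of $\rho$ over $Y$, with $\sigma(P)=P^\rho_{\theta,\zeta}$. All irreducible representations arise in this way, since $(\hat Y\times\hat Y)/\FF$ is equivalent to $\FF$. By ellipticity, $(1+\sigma(\Delta))^{-m/2}$ is an isomorphism $L^2\to H^m$. This proves (ii).

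For (iii), choose a metric on the Lie algebroid that restricts over $\pa M$ to the product metric of $TY\oplus\RR^2$. The limit operators of $\Delta$ are then all equal to the Laplacian of $\hat Y\times\RR^2$, which is invertible by (F4). For the trivial representation $\rho$, however, $\Delta_{\theta,\zeta}^\rho=\Delta_Y+|\zeta|^2$ has the eigenvalue $|\zeta|^2$. By (ii), $\Delta-\lambda$ is not Fredholm for any $\lambda\ge0$. \qed

\subsection{Boundary fibration groupoids}
We now let $M$ be a compact connected manifold with corners whose hyperfaces are embedded. Faces are closed and connected, and $M$ itself counts as a face. For a face $S$, we denote by $S^\circ$ its interior and by $x_S$ the product of the defining functions of the hyperfaces of $S$.

\begin{definition}\label{def.bf}
A Lie groupoid $\maG$ modeling the ends of $M_0$ is a \emph{boundary fibration groupoid} if every face $S$ is invariant and carries a locally trivial smooth fibration $f_S:S\to B_S$ such that
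\begin{enumerate}[(i)]
\item $f_S\circ r=f_S\circ d$ on $\maG_S$, and
\item the orbits contained in $S^\circ$ are the fibers of $f_S|_{S^\circ}$.
\end{enumerate}
It has \emph{finite type} if there is an integer $p\ge1$ with the following property. For every face $S$ and every vector field $V$ on $S$ with $Df_S(V)=0$, the field $x_S^pV$ is the restriction of an element of $\maV$.
\end{definition}

The next statement is a minor extension of \cite[Theorem 4.10]{CNQ}, and we follow the same method.

\begin{proposition}\label{prop.suff}
A boundary fibration groupoid with amenable isotropy groups is Fredholm.
\end{proposition}

\begin{proof}
Let $S$ be a face and let $\sigma$ be an irreducible representation of $C^*(\maG_{S^\circ})$. The continuous functions on $B_S$ are central multipliers, so they act in $\sigma$ by evaluation at a point. By (F1), $\sigma$ factors through $C^*(\maG_L)$ for a single orbit $L$. The groupoid $\maG_L$ is equivalent to the amenable group $\maG_z^z$, $z\in L$. So $\pi_z$ is faithful on $C^*(\maG_L)$, and hence $\ker\pi_z\subset\ker\sigma$.

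Filtering $\pa M$ by depth and using (F1) again, we see that every irreducible representation of $C^*(\maG_{\pa M})$ comes from one of the open faces. Thus $\maG_{\pa M}$ has Exel's strong property, and (F3) applies.
\end{proof}

Theorem \ref{thm.positive}(i) follows from this proposition and the next one.

\begin{proposition}
The isotropy groups of a boundary fibration groupoid of finite type are solvable.
\end{proposition}

\begin{proof}
Fix $z\in M$ and put $G=\maG_z^z$. Let $\maB$ be the group of germs at $z$ of local bisections $b$ with $b(z)\in G$. Here we view $b$ as a section of $d$ for which $\varphi_b=r\circ b$ is a local diffeomorphism. Let $e:\maB\to G$ be evaluation at $z$. For a face $S\ni z$, let $\maB_S$ be the normal subgroup of those $b$ for which $\varphi_b|_S$ is the identity.

Since $r$ and $d$ are tame and the faces are invariant, $D\varphi_b$ is invertible on the normal space of $S$ for every section $b$ of $d$. So $b$ is a bisection near $z$ as soon as $\varphi_b|_S$ is a local diffeomorphism.

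We prove by induction on $\dim S$ that $G/e(\maB_S)$ is solvable. This suffices, since $\maB_M$ is trivial: its elements take values in the units over $M_0$, and hence everywhere.

Suppose first that $z\in S^\circ$. Over $S^\circ$, the anchor maps onto the tangent spaces of the fibers of $f_S$. So $(r,d):\maG_{S^\circ}\to S^\circ\times_{B_S}S^\circ$ is a submersion. Through each point of $G$ there is therefore a local section of $d$ over $S$ with values in the isotropy groups. Any extension of it to a neighborhood of $z$ in $M$ belongs to $\maB_S$. Thus $e(\maB_S)=G$. In particular, $e$ is onto, so it maps normal subgroups to normal subgroups.

Otherwise, let $S_1,\dots,S_l$ be the hyperfaces of $S$ through $z$, with defining functions $x_1,\dots,x_l$. Let $\maN_j$ be the kernel of the action of $\maB$ on germs of smooth functions on $S$ modulo $x_j^{p+1}$. The group $\maB_{S_j}$ preserves the filtration by powers of $x_j$, and it acts on each successive quotient by multiplication with functions on $S_j$. Hence $\maB_{S_j}/\maN_j$ is solvable. By the induction hypothesis, $G/e(\maN_j)$ is solvable. The intersection $\maN$ of the $\maN_j$ contains their iterated commutator $[\dots[\maN_1,\maN_2],\dots,\maN_l]$, so $G/e(\maN)$ is solvable too. It remains to show that $e(\maN)\subset e(\maB_S)$.

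Let $b\in\maN$. Choose coordinates $q=(w,y)$ on $S$ near $z$ in which $f_S(w,y)=y$. Then
\[
 \varphi_b(q)=\big(w+x_S(q)^{p+1}\eta(q),\ y\big)
\]
with $\eta$ smooth. Choose sections $a_i$ of the Lie algebroid whose anchors restrict to $x_S^p\pa_{w_i}$ on $S$ near $z$. For small $u=(u_i)$, let $q\mapsto\operatorname{Exp}(u,q)$ be the bisection given by the time one flow of $\sum u_ia_i$. If $q_\tau$ is the corresponding flow line through $q\in S$, then
\[
 r(\operatorname{Exp}(u,q))=\big(w+x_S(q)^p\kappa(u,q)u,\ y\big),\qquad
 \kappa(u,q)=\int_0^1\Big(\frac{x_S(q_\tau)}{x_S(q)}\Big)^pd\tau .
\]
The function $\kappa$ is smooth, because the flow preserves the faces, and $\kappa(0,q)=1$. Since $x_S(z)=0$, the implicit function theorem gives a smooth solution $u(q)$ of $\kappa(u,q)u=x_S(q)\eta(q)$ with $u(z)=0$. Extend $u$ to a neighborhood of $z$ in $M$ and put $b'(q)=\operatorname{Exp}(u(q),q)$. Then $\varphi_{b'}=\varphi_b$ on $S$, and $e(b')=1$. Hence $b'^{-1}b\in\maB_S$ and $e(b)\in e(\maB_S)$.
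\end{proof}

\subsection{Necessity of amenability}

\begin{proof}[Proof of Theorem \ref{thm.positive}(ii)]
One implication is Proposition \ref{prop.suff}. For the other, assume that $\maG$ is Fredholm. Let $z\in\pa M$ and let $L$ be its orbit, a compact fiber. We identify a neighborhood of $L$ with a neighborhood of $L\times\{0\}$ in $L\times C$, where $C=[0,\infty)\times\RR^l$ and the $\RR^l$-coordinate describes the fibration on $\pa M$. Let $w$ be the projection to $C$.

Near $\maG_L$, both $w\circ r$ and $w\circ d$ are submersions with zero set $\maG_L$. So $D(w\circ r)=\ell(g)\,D(w\circ d)$ at $g\in\maG_L$, for an invertible matrix $\ell(g)$. The map $\ell$ is multiplicative; it is the linear holonomy of the orbit. Each $\ell(g)$ preserves $C$ and, by Definition \ref{def.bf}(i), fixes the hyperplane $\RR^l$ pointwise. Such matrices form a solvable group. It is therefore enough to prove that the kernel $N$ of $\ell$ in $\maG_z^z$ is amenable.

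The groupoid $\maG_L$ acts on $L\times C$ by $g\cdot(d(g),w)=(r(g),\ell(g)w)$. Let $\sigma$ be the resulting representation on the square integrable half-densities on $L\times C$. We regard it, by restriction, as a representation of $C_c(\maG)$. We first show that it extends to $C^*_r(\maG)$.

Fix a smooth positive density $\mu$ on $M$ that is, near $L$, the product of a density on $L$ with $dw$. Realized on $L^2(M,\mu)$, the vector representation is given by
\begin{equation}\label{eq.coeff}
 \langle\Pi(a)u,u'\rangle=\int_\maG a(g)\,u(d(g))\,\overline{u'(r(g))}\,d\omega(g),
\end{equation}
where $\omega$ is the geometric mean of $\int\lambda_y\,d\mu(y)$ and of its image under inversion. This is a smooth positive density on all of $\maG$. For $u,u'\in C_c(L\times C)$, put $u_\epsilon(y,w)=\epsilon^{-(l+1)/2}u(y,w/\epsilon)$, and similarly for $u'$. These rescalings preserve the norms. In \eqref{eq.coeff}, we use $w\circ d$ as a coordinate transverse to $\maG_L$ and rescale it by $\epsilon$. Dominated convergence gives
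\[
 \lim_{\epsilon\to0}\langle\Pi(a)u_\epsilon,u'_\epsilon\rangle
 =\int_{\maG_L}\int_Ca(g)\,u(d(g),w)\,\overline{u'(r(g),\ell(g)w)}\,dw\,d\omega_L(g),
\]
where $\omega=\omega_L\,dw$ along $\maG_L$. The value of $\omega$ along $\maG_L$ depends only on the first derivatives of the structural maps there. So the right-hand side is the formula \eqref{eq.coeff} for the linearized action; that is, it equals $\langle\sigma(a)u,u'\rangle$. Hence $\|\sigma(a)\|\le\|\Pi(a)\|$.

Let $J$ be a primitive ideal of $C^*_r(\maG)$ containing $\ker\sigma$. Then $J$ contains $C_c(\maG_{M\smallsetminus L})$, and hence $\maK$. By (F3), $J\supset\ker\pi_y$ for some $y\in\pa M$. If the orbit $L'$ of $y$ were different from $L$, then $J$ would contain
\[
 C_c(\maG_{M\smallsetminus L})+C_c(\maG_{M\smallsetminus L'})=C_c(\maG),
\]
which is impossible. Thus $J\supset\ker\pi_z$ for all such $J$, and so $\sigma$ is weakly contained in $\pi_z$.

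Under the equivalence of $\maG_L$ with $\maG_z^z$, this says that the representation of $\maG_z^z$ on $L^2(C)$ defined by $\ell$ is weakly contained in the regular representation. We restrict to the closed subgroup $N$, which acts trivially on $L^2(C)$. Then the trivial representation of $N$ is weakly contained in its regular representation, so $N$ is amenable.
\end{proof}

\section{Examples}\label{sec.ex}

We now prove Theorem \ref{thm.negative}. We fix an embedding $\FF\subset SU(2)$ by matrices with algebraic entries, and we view $SU(2)$ as the group of unit quaternions.

\subsection{Two Lie manifolds with the same boundary data}
Let $Z=D^4\times\TT$, with coordinates $(q,\theta)$, where $q$ is a quaternion with $|q|\le1$. Let $x=1-|q|$. Let $\tau$ be a smooth function of $|q|^2$ that is positive on $Z_0$ and equals $e^{-1/x}$ near the boundary. We take the scale $h=\tau^2$ and the two actions
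\[
 s(q,\theta)=(sq,\theta)\qquad\text{and}\qquad s(q,\theta)=(sq,\theta+\tau).
\]
Both preserve $x$ and are free on $\pa Z$, so Example \ref{ex.action} applies. Let $\maG'$ and $\maG''$ be the two suspensions. They agree over the boundary, because the two actions agree there to infinite order.

Choose a smooth function $\eta$ on $\hat Y$ with $\eta(sy)=\eta(y)+1$ for both generators. The diffeomorphism $(y,q,\theta)\mapsto(y,q,\theta+\tau\eta(y))$ of $\hat Y\times Z$ carries the first action to the second. We use it to regard both groupoids as having the same manifold of units $M$. Consider the following metrics on $M_0$:
\begin{align*}
 g'&=g_Y+h^{-2}\big(|dq|^2+d\theta^2\big),\\
 g''&=g_Y+h^{-2}\big(|dq|^2+(d\theta+\tau\,d\eta)^2\big).
\end{align*}
The first is compatible with $\maG'$. In the original coordinates of the second suspension, the form $d\theta+\tau\,d\eta$ reads $d\theta-\eta\,d\tau$. So $g''$ is compatible with $\maG''$, and both metrics induce the same product metric on the boundary fibers $\hat Y\times\RR^5$.

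Let $\varepsilon$ be the character of $\FF$ with $\varepsilon(s)=-1$ for both generators. Let $P'$ and $P''$ be the Laplacians of $g'$ and $g''$ on the associated flat line bundle. They have the same limit operators. The two metrics have the same volume form, and $P''$ is obtained from $P'$ by replacing each vector field $V$ on $Y$ with $V-\tau\,d\eta(V)\pa_\theta$. Hence the coefficients of $P'-P''$ are flat.
\smallskip

\emph{The operator $P'$ is invertible.} By the theorem of Bourgain and Gamburd \cite{BG}, a finitely generated non-abelian free subgroup of $SU(2)$ with algebraic entries has no almost invariant vectors in $L^2(SU(2))\ominus\CC$. We apply this to $\ker\varepsilon$. Almost invariant vectors for $\varepsilon\otimes L^2(SU(2))$ would have to approach the constants, on which $s$ acts by $-1$. So there are none.

For the first action, $L^2(Z_0)$ is a multiple of $L^2(SU(2))$. Hence $\rho=\varepsilon\otimes L^2(Z_0)$ has no almost invariant vectors either. Keeping only the derivatives along $Y$ in the quadratic form of $P'$, we get $P'\ge\Delta_Y^\rho$. By (F4), $P'$ is invertible.
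\smallskip

\emph{The operator $P''$ is not Fredholm.} Fix $0<\epsilon<1/2$ and $0\ne\psi\in C_c^\infty((-1,1))$. For large integers $n$, consider the sections
\[
 u_n=\psi\big((2n\tau-1)/\epsilon\big)\,e^{i\pi\eta+2\pi in\theta},
\]
whose supports are compact in $M_0$ and tend to $\pa M$. The differential of the phase is
\[
 \pi(1-2n\tau)\,d\eta+2\pi n\,(d\theta+\tau\,d\eta).
\]
On the support of $u_n$, its $g''$-norm is at most $C\epsilon+2\pi nh$, with $C=\pi\sup|d\eta|$, and $nh=O(1/n)$. The norm of $d(n\tau)$ is $n\tau h/x^2$, which tends to zero there. In the variable $n\tau$, the volume has a density whose values on that support are comparable, uniformly in $n$. Therefore
\[
 \limsup_{n\to\infty}\|\nabla u_n\|/\|u_n\|\le C\epsilon .
\]
Since $\epsilon$ is arbitrary, $0$ lies in the essential spectrum of $P''$. This proves Theorem \ref{thm.negative}(i).

\subsection{A Lie groupoid without Exel's property}
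Let $\maS\tto[-1,1]$ be the adiabatic deformation of $SU(2)$. Its fiber is $SU(2)$ at $t\ne0$ and the additive group $\mathfrak{su}(2)$ at $t=0$. A chart near the latter fiber is $(v,t)\mapsto(\exp(tv),t)$.

The constant bisections $\beta_\gamma(t)=(\gamma,t)$, $t\ne0$, satisfy the assumptions of Lemma \ref{lem.adjoin}. Indeed, in this chart, conjugation is the adjoint action, and $(\gamma,t)$ has no limit point as $t\to0$ unless $\gamma=1$. We obtain a Lie groupoid $\maH$ with $d=r$. Its fiber is $SU(2)$ at $t\neq0$ and $\FF\ltimes\mathfrak{su}(2)$ at $t=0$.

All these groups are unimodular, so $\sigma_t(a)=\int a\,d\lambda_t$ is a $*$-character of $C_c(\maH)$. For $t\ne0$, the fiber is compact, and hence $|\sigma_t(a)|\le\|a\|_r$. By the continuity of the Haar system, the same inequality holds for $t=0$. So $\ker\sigma_0$ is a primitive ideal of $C^*_r(\maH)$.

This ideal does not contain $\ker\pi_t$ for $t\ne0$, as one sees by taking a function that vanishes on the fiber at $t$ and has non-zero integral at $0$. It does not contain $\ker\pi_0$ either, since $\FF\ltimes\mathfrak{su}(2)$ is not amenable. Thus $\maH$, which is a stratified submersion groupoid, does not have Exel's property.

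By (F2), neither does its suspension. The latter has units $Y\times[-1,1]$, and its $d$-fibers $(\hat Y\times SU(2))/\FF$ and $\hat Y\times\mathfrak{su}(2)$ are connected. This proves Theorem \ref{thm.negative}(ii).

\end{document}
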